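\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ini}{{\rm in}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exponentially accurate nonpolynomial reductions for matter waves under anisotropic transverse confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the three-dimensional Gross-Pitaevskii equation (3D GPE) with anisotropic transverse harmonic confinement to a closed hierarchy of 1D equations, and we prove that the reduction is exponentially accurate. Let $\eps$ be the ratio of the transverse to the axial length scale. For analytic, suitably prepared data the error is at most $e^{-c/\eps}$ on times of order $1/\eps$. The interaction energy can be comparable with the transverse level spacing, and it can be attractive. The 1D nonpolynomial Schr\"odinger equation (NPSE) built on the exact transverse chemical potential reproduces the axial density up to $O(\eps^2)$, whereas the error of the Gaussian generalized NPSE [J. Phys. A {\bf 42}, 335205 (2009)] does not tend to zero. The exponential bound also holds in an optical lattice of any depth, for every repulsive coupling and throughout the open Brillouin zone, including its dynamically unstable part.
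\end{abstract}

\section{Introduction}

A Bose-Einstein condensate (BEC) in a tight waveguide is usually modelled by eliminating the transverse coordinates from the 3D GPE. A Gaussian transverse profile of variable width leads to the 1D NPSE of Salasnich, Parola and Reatto \cite{spr}. Salasnich \cite{sala} extended it to anisotropic traps (g-NPSE) and to deep optical lattices (g-DNPSE). Related reductions use other trial profiles \cite{basso}, add a radial velocity \cite{kam}, or take the nonlinearity from the transverse chemical potential \cite{jkp,mateo}. In a lattice the last idea gives a hydrodynamics of nonlinear Bloch states \cite{bloch}. These equations come without error estimates. Estimates with a power of the small parameter are known when the interaction is weak compared with the transverse level spacing \cite{bmsw,bcm,blm}, or with the band gaps of a lattice \cite{cms}. The profile is then built from linear eigenstates, and no nonpolynomial term survives. Long-wave limits at amplitude of order one have been justified for nonlinear Schr\"odinger equations without transverse confinement or lattice \cite{gerard,whitham}.

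The regime for which the g-NPSE was designed lies outside these theorems, since there the interaction deforms the transverse profile at leading order. Attractive forces and negative effective masses add a further difficulty: the long-wave equations are elliptic, and the energy does not control the error. In this paper we replace the Gaussian ansatz by an expansion that is exact at every order. We prove that its optimal truncation differs from a solution of the 3D GPE by an exponentially small amount, whether or not the flow is stable. To our knowledge no bound of this kind has been obtained for a nonpolynomial reduction. We then determine ranges of coupling in which the result applies, and we compare it with the g-NPSE. In the last part we treat the optical lattice, with no tight-binding approximation.

The idea of beating an instability with an exponentially small residual is due to G\'erard \cite{gerard} (see also \cite{thomann}), and our norm on formal series is modelled on that of Boutet de Monvel and Kr\'ee \cite{bmk}. The new step is to solve the nonlinear transverse problem and the axial evolution together, to all orders, with bounds that remain uniform where the density tends to zero.

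\section{1D NPSE hierarchy}

In the transverse oscillator units of Ref.~\cite{sala} the 3D GPE is
\beq
i\psi_t=\Big[-\tfrac12\nabla^2+U+V_0\cos(2kz)+V(\eps z)+2\pi g|\psi|^2\Big]\psi ,
\qquad U=\tfrac12(\lambda^2x^2+y^2).
\label{gpe}
\eeq
The parameters $\lambda,k>0$ and $V_0,g\in\R$ are fixed, and $\eps\to0$. We normalize $\psi$ so that the axial density $n$ is of order one. The local coupling $a=gn$ is then the quantity $g|f|^2$ of Ref.~\cite{sala}.

Let $d=\pi/k$ and $r^2=x^2+y^2$. A {\it cell function} is $d$-periodic in $z$ and even in $x$ and $y$. If $V_0=0$ we also take it independent of $z$. The product $\ip{u}{w}$ is the integral of $u^*w$ over $x,y$, averaged over one period. We denote by $X^l$ the space of cell functions with $r^j\partial^\beta u\in L^2$ for $j+|\beta|\le l$. We set
\[
p=-i\partial_z,\qquad K=-\tfrac12\nabla_\bot^2+U+V_0\cos(2kz),\qquad h(v)=\tfrac12(p+v)^2+K .
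\]
We use three standard facts (see, e.g., \cite{bcm}). The space $X^2$ is an algebra of bounded continuous functions. The embeddings $X^{l+1}\subset X^l$ are compact. For large $C$ and $l=0,2$, the operator $h(v)+C$ is an isomorphism from $X^{l+2}$ to $X^l$.

The states which replace the Gaussian are the zeros of the map
\beq
G(u,m;a,v)=\Big(\big[h(v)+2\pi a|u|^2-m\big]u,\ \ \ip uu-1,\ \ \im u(0)\Big),
\label{G}
\eeq
where $(u,m)\in X^4\times\mathbb C$ and the values lie in $X^2\times\R^2$. Define $(Su)(x,y,z)=u(x,y,-z)^*$. A {\it regular branch} on an open set $\Omega\subset\R^2$ is a continuous family of zeros $(\Phi,\mu)(a,v)$ such that $S\Phi=\Phi$, $\Phi(0)>0$, and the real-linear derivative ${\cal L}=D_{(u,m)}G$ is invertible. The number $\mu$ is real, and by the implicit function theorem the branch is analytic in $(a,v)$. Regular branches are constructed in Secs.~\ref{sec:npse} and \ref{sec:lattice}.

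With $Z=\eps z$ and $T=\eps t$ we write
\beq
\psi=A(Z,T)\,e^{i\theta(Z,T)/\eps}\,u({\bf r};Z,T),\qquad A=A_\ini(Z)\,e^{b(Z,T)},
\label{ansatz}
\eeq
where $u$ is a cell function and $A_\ini>0$, $b$, $\theta$ are real. Let $n=A^2$, $q=A_Z/A$ and $v=\theta_Z$. On (\ref{ansatz}) the operator $-i\partial_z$ acts as
\[
\Pi=p+v-i\eps(\partial_Z+q).
\]
If we set $\theta_T=-V-M$, Eq.~(\ref{gpe}) holds provided that
\beq
R:=\Big[\tfrac12\Pi^2+K+2\pi gn|u|^2-M-i\eps b_T-i\eps\partial_T\Big]u=0 .
\label{R}
\eeq
We replace (\ref{R}) by the system
\begin{gather}
G(u,m;gn,v)=(W,0,0),\qquad W=i\eps u_T-\tfrac12\big[\Pi^2-(p+v)^2\big]u,
\label{cell}\\
b_T=-\tfrac12s_Z-qs,\qquad v_T=-(V+M)_Z,
\label{slow}
\end{gather}
where $s=\re\ip u{\Pi u}$ and $M=\re m$. To see that this system implies (\ref{R}), note the identity
\[
\ip u{\Pi w}=\ip{\Pi u}w-i\eps(\partial_Z+2q)\ip uw .
\]
With $w=\Pi u$ it gives $\im\ip u{\Pi^2u}=-\eps(\partial_Z+2q)s$. We pair the first component of (\ref{cell}) with $u$ and take the imaginary part. Since $\re\ip u{u_T}=0$, we find $\im m=-\eps(\frac12s_Z+qs)=\eps b_T$, as required.

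\subsection{Closed 1D equations}
\label{sec:closed}

We call a power series in $\eps$ {\it local} if each coefficient is a polynomial in $q$, $v_Z$, $V_Z$ and their $Z$-derivatives, with coefficients analytic in $(a,v)\in\Omega$. This class is stable under $\partial_Z$, because $a_Z=2aq$. We also have $a_T=2ab_T$ and $q_T=b_{TZ}$. The class is therefore stable under $\partial_T$, once time derivatives are eliminated by (\ref{slow}) with local $s$ and $M$.

We look for local series $u=\Phi+\eps\Phi^{(1)}+\cdots$ and $m=\mu+\eps m^{(1)}+\cdots$. Every term of $W$ carries a factor $\eps$. Hence the order $\eps^j$ of (\ref{cell}) expresses ${\cal L}(\Phi^{(j)},m^{(j)})$ through lower orders, and it determines both series uniquely. By the same induction, any formal solution of (\ref{cell}), (\ref{slow}) whose lowest order lies on the branch is given by these series, evaluated at its own $n$ and $v$. The system is invariant under $\eps\to-\eps$, $u\to Su$, $m\to m^*$. By uniqueness, the odd orders of $s$ and $M$ vanish.

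Consider the energy per particle
\[
{\cal E}[u]=\ip u{h(v)u}+\pi a\|u^2\|^2 ,\qquad {\cal E}(a,v)={\cal E}[\Phi].
\]
Since $\Phi$ is a constrained critical point, $\ip\Phi{(p+v)\Phi}={\cal E}_v$ and $\mu=(a{\cal E})_a$. Equations (\ref{slow}) become
\beq
\begin{aligned}
&n_T+\Big[n\big({\cal E}_v+\eps^2s^{(2)}+\eps^4s^{(4)}+\cdots\big)\Big]_Z=0,\\
&v_T+\Big[V+\mu+\eps^2M^{(2)}+\eps^4M^{(4)}+\cdots\Big]_Z=0 .
\end{aligned}
\label{hier}
\eeq
We call (\ref{hier}) the 1D NPSE hierarchy. It involves only $n$ and $v$. Its coefficients do not depend on the initial data, and they are found by solving linear problems on the cell. At $\eps=0$ it is the hydrodynamics of Refs.~\cite{jkp,bloch}, with characteristic speeds
\beq
\mu_v\pm\sqrt{a\,\mu_a\,{\cal E}_{vv}}\ .
\label{speeds}
\eeq
These speeds are allowed to be complex in what follows.

\subsection{Error bound}

We prescribe $b=0$ and $\theta=\theta_\ini$ at $T=0$, and we set $n_\ini=A_\ini^2$, $q_\ini=A_\ini'/A_\ini$, $v_\ini=\theta_\ini'$. Our hypothesis is the following.

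\medskip\noindent
(H) {\it The amplitude $A_\ini$ is in $L^2(\R)$. The real functions $q_\ini$, $v_\ini$, $V$ extend to bounded holomorphic functions in a strip around $\R$. The closure of $\{(gn_\ini(Z),v_\ini(Z)):Z\in\R\}$ lies in the domain $\Omega$ of a regular branch.}
\medskip

A typical amplitude is a multiple of ${\rm sech}\,Z$. As $q_\ini$ is bounded, $A_\ini$ varies by a bounded factor over unit distances. Thus $n_\ini$ is bounded in the strip and tends to zero at infinity. We measure errors in the norm
\[
\|w\|_\Sigma=\|w\|_{H^2(\R^3)}+\|r^2w\|_{L^2(\R^3)},
\]
which also controls $\sup|w|$.

\medskip\noindent
{\bf Theorem.} {\it Under (H) there are positive constants $T_*$, $c$, $D$, $\eps_0$ with the following properties.

(a) The hierarchy (\ref{hier}) has a formal solution with data $n_\ini$, $v_\ini$. The coefficients $F_j$ of $\eps^j$ in $F=b,v,M,u$ are analytic on $\R\times[-T_*,T_*]$. For each derivative $\partial^\beta$ in $(Z,T)$ they satisfy
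\beq
\sup_{Z,T}\|\partial^\beta F_j\|\le C_\beta D^jj!\ ,
\label{gevrey}
\eeq
where the norm is that of $X^4$ for $u$. The series $b,v,M$ are even in $\eps$.

(b) Let $0<\eps<\eps_0$. Truncate $b,v,M,u$ at order $N=\lfloor c/\eps\rfloor$, set $\theta=\theta_\ini-\int_0^T(V+M)\,dT'$, and let $\Psi$ be the resulting function (\ref{ansatz}). If $\|\psi(0)-\Psi(0)\|_\Sigma\le e^{-c/\eps}$, then the solution of the 3D GPE exists in $\Sigma$ for $|t|\le T_*/\eps$, and
\beq
\sup_{|t|\le T_*/\eps}\|\psi(t)-\Psi(t)\|_\Sigma\le e^{-c/(2\eps)} .
\label{main}
\eeq}

In particular an attractive condensate, whose norm grows as $1/\eps$, does not collapse during this time.

\section{Exponential accuracy}
\label{sec:proof}

\subsection{A norm for formal series}

Consider formal series in $\eps$ and $T$ whose coefficients are smooth functions of $Z\in\R$ with values in a Banach space. For $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ let $F_\alpha=\partial_T^{\alpha_1}\partial_Z^{\alpha_2}F_{\alpha_0}|_{T=0}$. Given $0<\kappa\le\tau\le\rho\le1$ we define
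\beq
\nn F=\sum_\alpha\frac{\kappa^{\alpha_0}\tau^{\alpha_1}\rho^{\alpha_2}}{|\alpha|!}\,\sup_Z\|F_\alpha\| .
\label{norm}
\eeq
The series of finite norm form a Banach space. With $I=\int_0^TdT'$ we have
\beq
\begin{gathered}
\nn{FF'}\le\nn F\,\nn{F'},\qquad \nn{\eps F}\le\kappa\nn F,\qquad \nn{IF}\le\tau\nn F,\\
\nn{\eps F_Z}\le\frac\kappa\rho\nn F,\qquad \nn{\eps F_T}\le\frac\kappa\tau\nn F,\qquad
\nn{I(F\,F'_Z)}\le\frac\tau\rho\nn F\,\nn{F'} .
\end{gathered}
\label{rules}
\eeq
Here the product is any bilinear map of norm at most one.

Indeed, the Leibniz coefficient of $F_\alpha F'_\beta$ in $(FF')_{\alpha+\beta}$ obeys
\[
\binom{\alpha_1+\beta_1}{\alpha_1}\binom{\alpha_2+\beta_2}{\alpha_2}\le\frac{(|\alpha|+|\beta|)!}{|\alpha|!\,|\beta|!} ,
\]
which proves the first inequality. The operators $\eps$ and $I$ raise one index by one. The operators $\eps\partial_Z$ and $\eps\partial_T$ move one unit between two indices and leave $|\alpha|$ unchanged. This proves the next four inequalities. The last one follows from the same Leibniz bound and
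\[
\frac{1}{(|\alpha|+|\beta|+1)!}\,\frac{(|\alpha|+|\beta|)!}{|\alpha|!\,|\beta|!}\le\frac1{|\alpha|!\,(|\beta|+1)!} .
\]

\subsection{Construction of the series}

Let $\Phi_\ini$, $\mu_\ini$, ${\cal L}_\ini$ be the values of $\Phi,\mu,{\cal L}$ at $(gn_\ini,v_\ini)$. This pair stays in a compact subset of $\Omega$. Hence $\Phi_\ini$, $\mu_\ini$ and ${\cal L}_\ini^{-1}$ extend to bounded holomorphic functions in some strip, with values in the complexified spaces. By Cauchy's estimates we can fix $\rho$ so that they have finite norm (\ref{norm}), and so do $n_\ini,q_\ini,v_\ini,V$. These norms do not depend on $\kappa$ or $\tau$.

The unknowns are $Y=(u-\Phi_\ini,m-\mu_\ini)$, with values in $X^4\times\mathbb C$, and $\Xi=(b,v-v_\ini)$, with values in $\R^2$. Equations (\ref{cell}), (\ref{slow}) and the initial conditions say that $(Y,\Xi)$ is a fixed point of
\beq
\begin{aligned}
\tilde Y&=Y-{\cal L}_\ini^{-1}\Big[G(u,m;gn_\ini e^{2b},v)-(W,0,0)\Big],\\
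\tilde\Xi&=-I\Big(\tfrac12s_Z+q_\ini s+s\,b_Z,\ \ (V+\re m)_Z\Big).
\end{aligned}
\label{map}
\eeq
We work in the ball $\nn Y+\nn\Xi/\delta\le\delta$, where $\delta<1$. Below, $C$ is independent of $\delta,\tau,\kappa$.

The map $G$ is polynomial and vanishes at $Y=\Xi=0$. Its part linear in $Y$ at that point cancels in (\ref{map}). The remainder is Lipschitz with constant $C\delta$ in $Y$ and $C$ in $\Xi$. Next,
\[
\Pi-(p+v)=-i\big(\eps\partial_Z+\eps q_\ini+\eps b_Z\big).
\]
By (\ref{rules}), the norm of $W$ in $X^2$ and its Lipschitz constant are at most $C\kappa/\tau$, while those of $s$ are at most $C$. Finally, in $\tilde\Xi$ each $Z$-derivative is accompanied by $I$. For differences $\Delta$ between two points of the ball we obtain
\[
\nn{\Delta\tilde Y}\le C\Big(\delta+\frac\kappa\tau\Big)\nn{\Delta Y}+C\nn{\Delta\Xi},\qquad
\nn{\Delta\tilde\Xi}\le C\tau\big(\nn{\Delta Y}+\nn{\Delta\Xi}\big).
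\]
The image of the origin has $\nn{\tilde Y}\le C\kappa/\tau$ and $\nn{\tilde\Xi}\le C\tau$.

Choose $\tau=\delta^3$ and $\kappa=\delta^5$. In the norm $\nn Y+\nn\Xi/\delta$, the Lipschitz constant is then at most $C\delta$, and the image of the origin has size at most $C\delta^2$. For small $\delta$ the map is a contraction of the ball, so it has a fixed point.

The inequality $(j+l+l')!\le3^{j+l+l'}j!\,l!\,l'!$ shows that the Taylor series in $T$ of each $F_j$ converges, with all its derivatives, for $|T|\le\tau/6$. It also gives analyticity in $Z$, and (\ref{gevrey}) with $D=3/\kappa$ and $C_\beta$ proportional to $\nn F$. By local uniqueness of the zeros of $G$, the lowest order lies on the branch at $T=0$ and for small $|T|$, uniformly in $Z$. Section~\ref{sec:closed} then shows that $n,v$ solve (\ref{hier}). The hierarchy contains only $\eps^2$, and it determines all Taylor coefficients in $T$ from the data. So $b,v,M$ are even in $\eps$. This proves part (a).

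\subsection{Optimal truncation}

Set $c=1/(2eD)$ and $N=\lfloor c/\eps\rfloor$. The second equation of (\ref{slow}) is linear and holds order by order, so the truncated fields satisfy $\theta_Z=v$ exactly. Hence $\Psi$ solves (\ref{gpe}) up to the residual $Ae^{i\theta/\eps}R$, where $R$ is the expression (\ref{R}) evaluated on the truncated series.

Keep $N$ fixed, and replace $\eps$ in $R$ by a complex variable $\zeta$, reading $u^*$ as $\sum_{j\le N}\zeta^ju_j^*$. Then $R$ is a holomorphic function of $\zeta$ with values in $X^2$. It is $O(\zeta^{N+1})$ at the origin, because the full series solve (\ref{R}). For $|\zeta|\le\zeta_N=1/(2DN)$ we have
\[
\sum_{j\le N}|\zeta|^jD^jj!\le\sum_{j\le N}2^{-j}\le2 .
\]
By (\ref{gevrey}), the truncated fields and any fixed number of their derivatives are bounded on this disc, uniformly in $N,Z,T$. The same is then true of $R$. Since $\eps\le\zeta_N/e$, the Schwarz lemma yields
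\beq
\sup_{Z,T}\|\partial_Z^lR\|_{X^2}\le Ce^{-(N+1)}\le Ce^{-c/\eps},\qquad 0\le l\le3 .
\label{res}
\eeq
For later use we note that, for fixed $J<N$, the inequality $j!\le(J+1)!\,N^{j-J-1}$ for $J<j\le N$ gives
\beq
\sum_{J<j\le N}\eps^j\|F_j\|\le C_J\,\eps^{J+1}.
\label{tail}
\eeq

\subsection{Comparison with the 3D GPE}

Divide $\R^3$ into slabs of thickness $d$. On a slab that starts at $z_0$, any function $F({\bf r};Z)$ satisfies
\[
|F({\bf r};\eps z)|\le|F({\bf r};\eps z_0)|+\int_{\eps z_0}^{\eps(z_0+d)}|F_Z({\bf r};Z)|\,dZ .
\]
Thus the $\Sigma$-norm of $F({\bf r};\eps z)$ on the slab is at most $C\sum_{l\le3}\sup_Z\|\partial_Z^lF\|_{X^2}$. The factor $Ae^{i\theta/\eps}$ and its first two $z$-derivatives are bounded by $CA_\ini(\eps z)$. It follows that $\Psi$ is bounded in $H^2$ on each slab, uniformly in the slab and in $\eps$. The sum of $\sup A_\ini^2$ over the slabs is at most $C/\eps$. Hence $\Psi(t)\in\Sigma$ and, by (\ref{res}),
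\[
\|Ae^{i\theta/\eps}R\|_\Sigma\le C\eps^{-1/2}e^{-c/\eps}.
\]

The linear part of (\ref{gpe}) is self-adjoint on $\Sigma$. Since $V$ is bounded, its graph norm is equivalent to $\|\cdot\|_\Sigma$ uniformly in $\eps$. Its propagator is therefore uniformly bounded on $\Sigma$. As $\Sigma$ is an algebra, (\ref{gpe}) has a unique local solution, which continues as long as its norm is bounded.

Let $w=\psi-\Psi$. We use the algebra property of $H^2$ on each slab, put the weight $r^2$ on a factor $w$, and sum over the slabs. This gives
\[
\big\|\,|\psi|^2\psi-|\Psi|^2\Psi\,\big\|_\Sigma\le C\|w\|_\Sigma\qquad\text{if }\|w\|_\Sigma\le1 .
\]
Duhamel's formula and Gronwall's inequality imply
\beq
\|w(t)\|_\Sigma\le C\eps^{-3/2}\exp\big(-c/\eps+C_1|t|\big),
\eeq
as long as $|t|\le\tau/(6\eps)$ and $\|w\|_\Sigma\le1$. The constant $C_1$ is independent of $\eps$. Take $T_*\le\min(\tau/6,\,c/(4C_1))$. For small $\eps$ and $|t|\le T_*/\eps$ the right side is below $e^{-c/(2\eps)}$. The condition $\|w\|_\Sigma\le1$ then persists by continuity, and part (b) is proved.

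\section{1D exact NPSE}
\label{sec:npse}

We now take $V_0=0$. The profile $\Phi$ is real and independent of $v$, and $\mu=v^2/2+\mu_\bot(a)$. We shall prove that there is a regular branch on $\Omega=(-a_\lambda,\infty)\times\R$, where
\beq
a_\lambda\ge4^{-4/3}\min(\lambda^{1/2},\lambda^{-1/2}),\qquad a_1\ge a_T,\qquad \liminf_{\lambda\to1}a_\lambda\ge a_T .
\label{range}
\eeq
Here $a_T\simeq0.931$ is the Townes threshold, below whose negative the transverse energy is unbounded from below. It is the best constant in the planar inequality \cite{weinstein}
\beq
2\pi a_T\int|u|^4\le\int|\nabla u|^2\int|u|^2 .
\label{GN}
\eeq

\subsection{Repulsive regime}
\label{sec:rep}

The argument of this subsection will also be used for the lattice. It needs only the following property, which for $V_0=0$ is the Perron-Frobenius theorem.

\medskip\noindent
(P) {\it For each real, bounded, continuous cell function $Q$ that is even in $z$, the lowest eigenvalue of $h(v)+Q$ is simple, and its eigenfunction does not vanish at the origin.}
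\medskip

Call a zero of $G$ a {\it ground state} if $S\Phi=\Phi$, $\Phi(0)>0$ and
\[
L:=h(v)+2\pi a|\Phi|^2-\mu\ge0 .
\]
The operator ${\cal L}$ is a compact perturbation of an isomorphism, so it is invertible if it is injective. An element $(w,m')$ of its kernel satisfies
\[
Lw+4\pi a\,\Phi\re(\Phi^*w)=m'\Phi,\qquad\re\ip\Phi w=0,\qquad\im w(0)=0 .
\]
Pairing with $\Phi$ shows that $m'$ is real. Pairing with $w$ then gives
\beq
\ip w{Lw}+4\pi a\|\re(\Phi^*w)\|^2=0 .
\label{form}
\eeq
If $a\ge0$, property (P) forces $w\in\mathbb C\Phi$. The two constraints give $w=0$, and then $m'=0$. So ${\cal L}$ is invertible at every ground state with $a\ge0$. Moreover, for normalized $u$,
\[
{\cal E}[u]-{\cal E}[\Phi]=\ip u{Lu}+\pi a\big\|\,|u|^2-|\Phi|^2\big\|^2 .
\]
Such a ground state therefore minimizes the energy and is unique.

Existence follows by continuation from $a=0$. The implicit function theorem gives nearby zeros of $G$. They are $S$-invariant by local uniqueness, and they are ground states because the lowest eigenvalue of $L$ is simple and isolated. On bounded intervals of $a$ the minimizers are bounded in $X^1\subset L^6$. Two applications of the elliptic estimate bound them in $X^4$. A subsequence converges in $X^2$, and then in $X^4$ by the equation. The limit is again a ground state, by (P). Thus the branch exists for all $a\ge0$, and it is continuous in $(a,v)$ by uniqueness. The implicit function theorem extends it slightly to $a<0$.

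\subsection{Attractive regime}

Set $v=0$, $E_0=(1+\lambda)/2$ and $L_+=L+4\pi a\Phi^2$. By (\ref{form}), ${\cal L}$ is invertible at a ground state if $L_+>0$ on the real cell functions orthogonal to $\Phi$. Let $(-a_\lambda,0]$ be the maximal interval on which the branch continues with this property.

On this interval $\Phi>0$ and ${\cal E}_a=\pi\|\Phi^2\|^2>0$, so $\mu\le{\cal E}\le E_0$. Suppose that $a_\lambda<a_T$. Then (\ref{GN}) bounds the branch in $X^1$, and as above it has a limit point at $a=-a_\lambda$. At that point $L_+\ge0$ on $\Phi^\perp$, but the inequality is not strict, since otherwise the branch would continue. Hence there are a real $w\ne0$ and a number $\gamma$ with
\beq
L_+w=\gamma\Phi,\qquad\ip w\Phi=0 .
\label{deg}
\eeq

{\it General anisotropy.} Let $\omega=\min(\lambda,1)$ and $B=2\pi|a|\max\Phi^2$. The second eigenvalue of $K$ on cell functions is $E_0+2\omega$. The min-max principle gives $L\ge2\omega-B$ on $\Phi^\perp$, so $L_+\ge2\omega-3B$ there. Thus (\ref{deg}) requires $B\ge2\omega/3$, and by continuity $B=2\omega/3$ at some $a\in[-a_\lambda,0)$.

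Since $\Phi=e^{-tL}\Phi$, we have $\Phi\le e^{t(B+E_0)}e^{-tK}\Phi$ pointwise. By the Cauchy-Schwarz inequality, $(e^{-tK}\Phi)^2$ is bounded by the diagonal of the kernel of $e^{-2tK}$. Mehler's formula bounds this diagonal by $\sqrt\lambda\,e^{-2tE_0}/[\pi(1-e^{-4\omega t})]$. Therefore
\[
B\le\frac{2|a|\sqrt\lambda\;e^{2tB}}{1-e^{-4\omega t}} .
\]
With $B=2\omega/3$ and $e^{-4\omega t}=1/4$ we get $|a|\ge4^{-4/3}\omega/\sqrt\lambda$. This is the first inequality in (\ref{range}).

{\it Isotropic trap.} The closely related monotonicity of the mass along this branch is the subject of Ref.~\cite{mono}. We give a direct proof that (\ref{deg}) is impossible.

For $\lambda=1$ the branch is radial. Define $\Phi_1=-\Phi'/r$ and $\Phi_2=-\Phi_1'/r$. Differentiating the equation for $\Phi$, we find
\beq
L_+(x\Phi_1)=x\Phi,\qquad L_+(xy\Phi_2)=xy\big(2\Phi_1+12\pi|a|\Phi\Phi_1^2\big).
\label{diff}
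\eeq
The lowest eigenvalue of $L_+$ with angular momentum one is positive at $a=0$. It can never vanish: its eigenfunction has a positive radial part, and so is not orthogonal to $x\Phi$, as (\ref{diff}) would require. By continuity $L_+>0$ for angular momentum one, and hence for all nonzero angular momenta. The maximum principle applied to (\ref{diff}) gives $\Phi_1>0$ and then $\Phi_2>0$. Thus $\Phi$, and also $\Phi^2$, are strictly convex functions of $r^2$.

It follows as well that $w$ in (\ref{deg}) is radial. Changing its sign if necessary, we assume $\gamma\le0$. With $\Lambda\Phi=\Phi+r\Phi'$ we have
\[
L_+\Lambda\Phi=2(\mu-r^2)\Phi,\qquad\ip\Phi{\Lambda\Phi}=0,\qquad L_+\Phi=4\pi a\Phi^3 .
\]
Pairing with $w$ gives
\beq
\ip w\Phi=\ip w{r^2\Phi}=0,\qquad\ip w{\Phi^3}=\frac{\gamma}{4\pi a}\ge0 .
\label{orth}
\eeq

The set of radii where $w>0$ is a single interval. To see this, note that $L_+$ has at most one negative eigenvalue, being nonnegative on $\Phi^\perp$. If $\gamma<0$, the restriction of $w$ to each component of that set is a negative direction for $L_+$, so there is only one component. If $\gamma=0$, then $w$ is the second radial eigenfunction, and it changes sign exactly once by Sturm's theorem.

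If the interval reaches $0$ or $\infty$, let $r_0$ be its other endpoint. Then $(r^2-r_0^2)w$ has one sign, which contradicts (\ref{orth}). Otherwise let $\ell$ be the affine function of $r^2$ that agrees with $\Phi^2$ at both endpoints. By strict convexity, $\Phi^2-\ell$ is negative inside the interval and positive outside. Hence $\ip w{(\Phi^2-\ell)\Phi}<0$, which again contradicts (\ref{orth}).

This proves $a_1\ge a_T$. Each compact piece of the isotropic branch persists for $\lambda$ near $1$, by the implicit function theorem. This gives the last inequality in (\ref{range}).

\subsection{Weak-coupling regime}

Let $\varphi_{j,l}$ be the normalized oscillator eigenfunctions, and let $\beta_j=\binom{2j}{j}16^{-j}$. The generating function of the Hermite polynomials gives
\[
(2\pi)^2\ip{\varphi_{2j,2l}}{\varphi_{0,0}^3}^2=\lambda\beta_j\beta_l .
\]
Expanding (\ref{G}) to second order in $a$, we obtain
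\beq
\mu_\bot(a)=E_0+\sqrt\lambda\,a-3\Gamma_\lambda a^2+O(a^3),\qquad
\Gamma_\lambda=\frac\lambda2\sum_{(j,l)\ne(0,0)}\frac{\beta_j\beta_l}{\lambda j+l} .
\label{weak}
\eeq
For $\lambda=1$ this is the known value $\Gamma_1=\frac12\ln\frac43$ \cite{mury}.

The nonlinearity of the g-NPSE \cite{sala} is $\mu_G=(a{\cal E}_G)_a$, where ${\cal E}_G$ is the stationary value over the widths $\sigma,\eta>0$ of
\[
\tfrac14\big(\sigma^{-2}+\eta^{-2}+\lambda^2\sigma^2+\eta^2\big)+\frac a{2\sigma\eta} .
\]
The ratio $\xi=\sigma/\eta$ solves $\lambda^2\xi^3=(1+a\xi)/(\xi+a)$, with positive numerator and denominator. For $a>-1$ this root exists, and it is unique and simple, since the logarithmic derivative of the right side with respect to $\ln\xi$ is less than one. So $\mu_G$ is analytic for $a>-1$.

Expanding about $\sigma=\lambda^{-1/2}$, $\eta=1$ gives (\ref{weak}) with $\Gamma_\lambda$ replaced by $(1+\lambda)/16$. This is the contribution of the terms $(1,0)$ and $(0,1)$ alone. All other terms are positive, so $\mu_G-\mu_\bot$ is not constant for any $\lambda$.

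\subsection{Comparison with the g-NPSE}

Let $\nu$ be real analytic on an open interval containing the closure of the range of $gn_\ini$. Consider
\beq
if_t=\Big[-\tfrac12\partial_z^2+V(\eps z)+\nu(g|f|^2)\Big]f,\qquad
f(z,0)=A_\ini(\eps z)\,e^{i\theta_\ini(\eps z)/\eps}.
\label{npse}
\eeq
The choice $\nu=\mu_G$ is the g-NPSE. We call the choice $\nu=\mu_\bot$, which is the adiabatic equation of Refs.~\cite{jkp,mateo}, the 1D exact NPSE. For $\psi$ as in the Theorem, define
\[
{\cal D}_\nu(\eps)=\sup_{z\in\R,\ |t|\le T_*/\eps}\Big|\int|\psi|^2\,dx\,dy-|f|^2\Big| .
\]

\medskip\noindent
{\bf Corollary.} {\it Assume (H) with $V_0=0$, and decrease $T_*$ if necessary. Then ${\cal D}_{\mu_\bot}(\eps)\le C\eps^2$. If $g\ne0$ and $\inf gn_\ini>-1$, then $\liminf_{\eps\to0}{\cal D}_{\mu_G}(\eps)>0$.}
\medskip

To prove this, first note that $\sup_z\int|w|^2dx\,dy\le C\|w\|_\Sigma^2$. By (\ref{main}), (\ref{tail}) and the evenness of $b$, we have $\int|\psi|^2dx\,dy=n_0+O(\eps^2)$. Here $(n_0,v_0)$ is the analytic solution of
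\beq
n_T+(nv)_Z=0,\qquad v_T+\big[\tfrac12v^2+V+\nu(gn)\big]_Z=0
\label{euler}
\eeq
with $\nu=\mu_\bot$.

The proof in Sec.~\ref{sec:proof} applies also to (\ref{npse}), with $u=1$ and no unknown $Y$. In this case
\[
s=v,\qquad M=\tfrac12v^2+\nu(gn)-\tfrac12\eps^2(q_Z+q^2).
\]
The term $\nu(gn_\ini e^{2b})$ is defined by its Taylor series about $gn_\ini$. For small $\rho$ and $\delta$, this series converges in the norm (\ref{norm}), and also on the disc $|\zeta|\le\zeta_N$ after truncation. The Gronwall estimate is made in $H^1(\R)$, where the nonlinearity is Lipschitz near the approximate solution. The initial error is zero. Hence $|f|^2=n_0^\nu+O(\eps^2)$, where $n_0^\nu$ solves (\ref{euler}) with the given $\nu$. The first claim follows.

If the second claim failed, $n_0^{\mu_G}$ and $n_0$ would coincide. Their second $T$-derivatives at $T=0$ differ by
\[
\partial_Z\Big(n_\ini\,\partial_Z\big[(\mu_G-\mu_\bot)(gn_\ini)\big]\Big).
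\]
The expression in the outer parentheses tends to zero at infinity, so it would vanish identically. Then $\mu_G-\mu_\bot$ would be constant on an interval with endpoint $a=0$. This contradicts (\ref{weak}) and completes the proof.

The higher orders of the hierarchy describe what (\ref{npse}) leaves out. For example, the order $\eps$ of (\ref{cell}) gives
\[
\Phi^{(1)}=i\phi,\qquad L\phi=-a\,v_Z\,\Phi_a,\qquad\phi(0)=0 .
\]
This is the transverse flow driven by an axial compression.

\section{1D hierarchy in an optical lattice}
\label{sec:lattice}

Let now $V_0\ne0$ be arbitrary. We show that (P) holds for all $|v|<k$. By Sec.~\ref{sec:rep}, there is then a regular branch on an open set containing $[0,\infty)\times(-k,k)$.

By complex conjugation we may assume $v\ge0$. Set $\vartheta_0=vd/2\in[0,\pi/2)$. The operator $h(v)+Q$ commutes with the antilinear involution $S$, so its lowest eigenspace is spanned by $S$-invariant functions. An $S$-invariant cell function $\Phi$ is the same thing as a function $\chi=e^{ivz}\Phi$ on $0\le z\le d/2$ that is real at $z=0$ and lies in $e^{i\vartheta_0}\R$ at $z=d/2$. Up to a constant factor, the quadratic form is
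\beq
\int_{0<z<d/2}\tfrac12|\nabla\chi|^2+\big[U+V_0\cos(2kz)+Q\big]|\chi|^2 .
\label{half}
\eeq

Let $\Theta$ be the continuous $\pi$-periodic function that equals $\vartheta$ on $[0,\vartheta_0]$ and decreases linearly to zero on $[\vartheta_0,\pi]$. Since $\vartheta_0<\pi/2$, we have $|\Theta'|\le1$. The folding map
\[
P(|\chi|e^{i\vartheta})=|\chi|e^{i\Theta(\vartheta)}
\]
is therefore $1$-Lipschitz on $\mathbb C$. It preserves the modulus and both boundary conditions. So, if $\chi$ minimizes (\ref{half}) at fixed norm, then $P\chi$ does too.

Extended by reflection and conjugation, $P\chi$ solves an elliptic equation with real coefficients in the slab $|z|<d/2$. Its real part solves the same equation, and it is at least $|\chi|\cos\vartheta_0$. By the strong maximum principle this real part is positive at the origin. Thus $\Phi(0)\ne0$ for every nonzero $S$-invariant function in the lowest eigenspace. Since $\Phi(0)$ is real, these functions span a real space of dimension one. Property (P) follows.

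The bound (\ref{main}) therefore holds for every anisotropy, every lattice depth and every $g\ge0$, provided that the data have the regularity and decay stated in (H) and $\sup|v_\ini|<k$. It also holds for sufficiently weak attraction. The g-DNPSE \cite{sala} rests on a single Wannier band, Gaussian profiles and equal widths at neighbouring sites. None of these assumptions is made here. Nor is any sign required of the inverse effective mass ${\cal E}_{vv}$ in (\ref{speeds}), so the result includes the dynamically unstable flows studied numerically in Ref.~\cite{mtd}.

\section{Conclusions}

We have derived a closed hierarchy of 1D equations for a BEC under anisotropic transverse confinement, with or without an optical lattice, and we have proved that it reproduces the 3D GPE with an exponentially small error. The result covers all repulsive couplings. Without a lattice it covers attraction in the range (\ref{range}), which reaches the Townes threshold for an isotropic trap. In the long-wave limit the axial density of the exact NPSE has error $O(\eps^2)$, while that of the g-NPSE keeps a finite error.

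The result has limitations. The slow time $T_*$ is independent of $\eps$, but it is not explicit and may be short. The axial potential must be bounded and analytic, and the data must be analytic and prepared to exponential accuracy. Analyticity cannot in general be avoided when the limit system is elliptic \cite{ac}. Solitons whose width is comparable with the transverse size or with the lattice spacing are not long waves, and they are not covered. Finally, for general anisotropy we have not proved that the attractive branch stays regular up to $a_T$. The Theorem applies without change wherever it does.

\end{document}
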